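\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{reftheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}[prop]{Example}
\newtheorem*{strlemma}{Straightening Lemma}
\newtheorem*{detlemma}{Determinant Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\title{The Hopf invariant, short geodesics, and the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a closed oriented 3-manifold glued together from $N$ tetrahedra, and let $\varphi$ be the golden ratio. We prove that the Hopf invariant of a map from $M$ to a genus 2 surface is at most $C\varphi^N$. If $M$ maps with non-zero degree to a closed oriented hyperbolic 3-manifold $X$, we prove that the product of the suitably normalized lengths of all the short geodesics of $X$ is at least $\varphi^{-2N}$. Both estimates are attained up to a constant factor.
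\end{abstract}

\maketitle

Milnor and Thurston showed that if $M$ is triangulated with $N$ simplices, then a map $f$ from $M$ to a closed hyperbolic manifold $X$ obeys $|\deg f|\Vol(X)\le CN$. In \cite{Gu}, Guth found two further consequences of their method of straightening simplices.

\begin{reftheorem} (Guth) Suppose that a closed oriented 3-manifold $M$ has a triangulation with $N$ simplices. Then the Hopf invariant of a map from $M$ to a genus 2 surface, when defined, is at most $C^N$. If $M$ maps with non-zero degree to a closed oriented hyperbolic 3-manifold $X$, then the injectivity radius of $X$ is at least $C^{-N}$.
\end{reftheorem}

Guth also gave examples with exponential growth, but the rates in his bounds and in his examples are unspecified. In this paper we find the true size of both quantities up to a constant factor. We write $\varphi=(1+\sqrt5)/2$. As is customary for 3-manifolds, a triangulation is a collection of tetrahedra whose faces are glued in pairs. It need not be a simplicial complex.

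\begin{theorem}
Let $M$ be a closed oriented 3-manifold triangulated with $N$ simplices, and let $f$ be a map from $M$ to a closed oriented surface of genus $g\ge2$ whose Hopf invariant is defined. Then
$$|\Hopf(f)|\le C\varphi^{N-cg}.$$
Conversely, if $N\ge Cg$, there is an example with at most $N$ simplices and with $|\Hopf(f)|\ge\varphi^{N-Cg}$.
\end{theorem}

So in each fixed genus, the largest Hopf invariant is comparable to $\varphi^N$.

Our second theorem accounts for all the short geodesics of $X$ at once, and it contains the Milnor--Thurston inequality up to its constant.

\begin{theorem}
There are constants $c,\epsilon_0>0$ with the following property. Let $M$ be a closed oriented 3-manifold triangulated with $N$ simplices, and let $f$ be a map of non-zero degree from $M$ to a closed oriented hyperbolic 3-manifold $X$. Let $\ell_1,\dots,\ell_k$ be the lengths of the primitive closed geodesics of $X$ that are shorter than $\epsilon_0$. Then
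$$N\ \ge\ c\,|\deg f|\Vol(X)+\frac12\sum_{j=1}^k\log_\varphi\frac{\epsilon_0}{\ell_j}.$$
In particular, the injectivity radius of $X$ is at least $\frac12\epsilon_0\varphi^{-2N}$.
\end{theorem}

This inequality is sharp up to an additive constant, for every $k$. Each finite volume oriented hyperbolic 3-manifold with $k$ cusps has a $k$-parameter family of Dehn fillings along which the two sides differ by a bounded amount.

The estimates in both theorems remain true if $N$ is only the number of singular simplices in an integral fundamental cycle of $M$. Of course they also hold for simplicial complexes. The examples, however, are not simplicial complexes, and we do not determine the best base for that smaller class of triangulations. We also make no attempt to optimize $c$.

Here is some related work. Guth's second estimate reproves a theorem of Soma \cite{So}, that $M$ has only finitely many hyperbolic targets of non-zero degree. Liu \cite{L} proved the corresponding finiteness for irreducible non-geometric targets. Improving on White \cite{W}, Agol and Liu \cite{AL} bounded the diameter of $X$ linearly in the presentation length of $\pi_1(X)$, which also gives an exponential bound for the shortest geodesic. These arguments rest on general bounds for determinants of sparse integer matrices. So does the bound of Matveev and Pervova \cite{MP} for torsion in homology, which has base $\sqrt5$. Even for rows with three entries $\pm1$, Hadamard's inequality gives only the base $\sqrt3>\varphi$.

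Our proofs have two ingredients. First, we replace the triangulation by a cycle in a group, and we adjust the straightened cocycles so that they vanish on abelian simplices. Second, we prove a sharp determinant estimate for the boundary map of such a cycle, which replaces the linear algebra lemma of \cite{Gu}. It says that a tetrahedron shaped like a parallelogram contributes a factor $\varphi$, and that every other tetrahedron contributes strictly less. This saving pays for all polynomial losses. Improving Hadamard's inequality with Gram determinants of overlapping rows is a known idea; see for instance \cite{Sc}. The way we detect a short geodesic by a Hopf invariant comes from Proposition 4.1 of \cite{Gu}.

Section 1 sets up cycles in groups, the Hopf invariant, and straightening. Section 2 states the determinant estimate and deduces the upper bound in Theorem 1. Section 3 proves the determinant estimate, and Section 4 proves Theorem 2. The two appendices contain the examples.

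Notation: Manifolds are connected. The letters $c$ and $C$ stand for positive universal constants, not always the same ones. We write $\|\omega\|$ for the supremum norm of a form, and $F_1=F_2=1,F_3=2,\dots$ for the Fibonacci numbers, with $F_0=0$.

\section{Background}

We begin with cycles in groups. A torsion-free group $G$ acts freely on the full simplicial complex with vertex set $G$. So the homology of $G$ is computed by oriented simplices $[g_0,\dots,g_i]$ with distinct vertices, taken up to left translation. Cochains are invariant alternating functions. We write $x\wedge y$ for the alternation of the cup product of real cochains. It obeys the Leibniz rule, and it induces the cup product on the cohomology of any subcomplex.

A simplex is \emph{abelian} if a translate of it lies in an abelian subgroup. A \emph{parallelogram} is a tetrahedron $\pm[1,a,b,ab]$ with $ab=ba$. A \emph{cycle of size $N$} is a 3-cycle $z$ which is a sum of $N$ oriented tetrahedra, with repetitions allowed and no cancellation. It is \emph{indecomposable} if no non-empty proper sub-sum is a cycle. We let $K(z)$ be the complex formed by its tetrahedra, and $n(z)$ the number of its terms that are not parallelograms.

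Given a homomorphism $\pi_1(M)\to G$, label the points of the universal cover of $M$ equivariantly by elements of $G$. Send each simplex to the labels of its vertices, and discard it if a label repeats. In this way a triangulation, or a singular fundamental cycle, with $N$ simplices gives a cycle of size at most $N$ representing the image of $[M]$ in $H_3(G,\Z)$. This cycle is a sum of indecomposable ones.

Next we recall the Hopf invariant. Let $f:M\to\Sigma$ be a map to a closed oriented surface, and let $w$ be a real cocycle representing the fundamental cohomology class of $\Sigma$. The invariant is defined when $f^*w=dx$ for some $x$. Choose a cochain $\eta$ on $\Sigma$ with $d\eta=-w\cup w$. Then
$$\Hopf(f)=\langle x\cup f^*w+f^*\eta,[M]\rangle.$$
This is Steenrod's functional cup product, and it does not depend on the choices. Taking $w$ dual to a point recovers, up to sign, the definition used in \cite{Gu}: the degree of $f$ on a real 2-chain bounded by a generic fiber. Since alternation is chain homotopic to the identity, we may use $\wedge$ in place of $\cup$.

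Finally we straighten. Let $B$ be a closed oriented hyperbolic manifold of dimension 2 or 3, with fundamental group $\Gamma$. Fix a point $o$ in hyperbolic space. Integrating a form $\omega$ over the geodesic simplices with vertices in $\Gamma o$ gives a cochain $I\omega$ of $\Gamma$.

\begin{strlemma}
To closed 2-forms $\omega,\omega'$ on $B$ one can assign a 1-cochain $b_\omega$, linear in $\omega$, and a 3-cochain $\eta(\omega,\omega')$, bilinear, so that the following holds with $w_\omega=I\omega-db_\omega$.
\begin{enumerate}
\item The cochains $w_\omega$ and $\eta(\omega,\omega')$ vanish on abelian simplices. They are bounded by $C\|\omega\|$ and $C\|\omega\|\|\omega'\|$ respectively.
\item $d\eta(\omega,\omega')=-w_\omega\wedge w_{\omega'}$.
\item If $\omega=d\alpha$ on $B$, then $(I\alpha-b_\omega)\wedge w_{\omega'}+\eta(\omega,\omega')$ is cohomologous to $I(\alpha\wedge\omega')$.
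\end{enumerate}
Moreover, if $\dim B=3$ and a cycle $z$ represents $D[B]$, then
\begin{equation}\label{vol}
|D|\Vol(B)\le Cn(z).
\end{equation}
\end{strlemma}

The proof uses two familiar devices from bounded cohomology: bounded primitives obtained by coning (compare \cite{Ma}), and averaging over amenable subgroups \cite{Gr}.

\begin{proof}
Lift the forms to hyperbolic space, and let $\alpha$ be any primitive of $\omega$ there. Put $u_v(p)=\int_{[v,p]}\alpha$. The form $\alpha_v=\alpha-du_v$ is the primitive of $\omega$ obtained by coning from $v$. It does not depend on $\alpha$, and $\|\alpha_v\|\le\|\omega\|$ because $\int_0^r\sinh\le\sinh r$. Put $Y(v_0,v_1,v_2)=\int_{[v_0,v_1,v_2]}u_{v_0}\omega'$. By Stokes' theorem,
$$u_{v_0}(p)-u_{v_1}(p)=\int_{[v_0,v_1]}\alpha-\int_{[v_0,v_1,p]}\omega.$$
Applying Stokes' theorem to $du_{v_0}\wedge\omega'$ on $\sigma=[v_0,v_1,v_2,v_3]$, we get
\begin{align*}
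\int_\sigma\alpha\wedge\omega'={}&dY(\sigma)+\int_{[v_0,v_1]}\alpha\int_{[v_1,v_2,v_3]}\omega'\\
&+\Big\{\int_\sigma\alpha_{v_0}\wedge\omega'-\int_{p\in[v_1,v_2,v_3]}\Big(\int_{[v_0,v_1,p]}\omega\Big)\omega'\Big\}.
\end{align*}
Let $\eta_0$ be the alternation of the term in braces. It is invariant, and it is bounded by $C\|\omega\|\|\omega'\|$ since geodesic triangles and tetrahedra have bounded area and volume. The form $\alpha\wedge\omega'$ is closed for reasons of dimension, so $d\eta_0=-I\omega\wedge I\omega'$. If $\alpha$ is invariant, then so is $Y$, and $I\alpha\wedge I\omega'+\eta_0$ is cohomologous to $I(\alpha\wedge\omega')$.

An abelian simplex $\sigma$ of positive dimension lies in a unique left coset of a maximal cyclic subgroup of $\Gamma$. A mean on $\Z$ invariant under translations and reflections gives a mean on every such coset. For a bounded cochain $y$ of degree at least 2, let $(hy)(\sigma)$ be the mean of $y(g,\sigma)$ over $g$ in this coset. Put $hy=0$ on non-abelian simplices. Then $hy$ obeys the same bound as $y$. If $dy$ vanishes on abelian simplices, then averaging $dy(g,\sigma)=0$ shows that $y-dhy$ vanishes on them too.

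Now define $b_\omega=hI\omega$ and
$$\eta_1=\eta_0+b_\omega\wedge w_{\omega'}+I\omega\wedge b_{\omega'}.$$
The Leibniz rule gives (2) and (3) for $\eta_1$. By (2), $d\eta_1$ vanishes on abelian simplices, so $\eta=\eta_1-dh\eta_1$ has all three properties. For \eqref{vol}, evaluate $y-dhy$ on $z$, where $y$ is the straightened volume form.
\end{proof}

\section{Estimates for the Hopf invariant}

We say that $G$ has \emph{unique square roots} if $a^2=b^2$ implies $a=b$. The groups $\Gamma$ above have this property, because the centralizers of their non-trivial elements are infinite cyclic. It passes to central extensions by $\Z$.

Given a cycle $z$, let $E$ be the set of edges of $K(z)$, each with a chosen orientation. We identify both 1-chains and 1-cochains with the Euclidean space $\R^E$. Here is our main estimate.

\begin{detlemma}
There are constants $\delta>0$ and $\varphi^{-1}<\theta<1$ with the following property. Let $G$ be a torsion-free group with unique square roots, and let $z$ be an indecomposable cycle of size $N$ in $G$. Let $w$ be a 2-cocycle on $K(z)$ with values in $\R^k$, which vanishes on abelian triangles and has norm at most $\delta$ on every triangle. For each triangle $\tau$ of $K(z)$ put
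$$\hat\tau=(\partial\tau,w(\tau))\in\R^E\oplus\R^k.$$
Then among the vectors $\hat\tau$ there is a basis of their span whose parallelepiped has volume at most $C2^k\varphi^N\theta^{n(z)}$.
\end{detlemma}

Assuming this lemma, we prove the upper bound in Theorem 1.

\begin{proof}
Give the surface $\Sigma$ a hyperbolic metric, and let $\omega$ be the multiple of the area form with integral 1. Put $w=w_\omega$ and $\eta=\eta(\omega,\omega)$. The fundamental class of $\Sigma$ pulls back to a torsion class in $H^2(M,\Z)$. Hence $f$ lifts to a circle bundle $W$ over $\Sigma$ with non-zero Euler number. Pull $w$ and $\eta$ back to $G=\pi_1(W)$. They still vanish on abelian simplices, and now $w=dx_0$ for a cochain $x_0$ of $G$. Therefore
$$\Hopf(f)=\sum_i\langle x_0\wedge w+\eta,z_i\rangle,$$
where the $z_i$ are indecomposable cycles in $G$ whose sizes obey $\sum N_i\le N$. Consider a non-zero term, and put $n_i=n(z_i)$. Our cochain vanishes on parallelograms, so $n_i\ge1$.

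Let $x\in\R^E$ be the shortest solution of $dx=w$ on $K(z_i)$. It lies in the span of the vectors $\partial\tau$. Apply the Determinant Lemma to $c_0w$, with $c_0$ a small constant. On this span, the map $v\mapsto(v,c_0x(v))$ takes $\partial\tau$ to $\hat\tau$ and multiplies volumes by $(1+c_0^2|x|^2)^{1/2}$. Independent integer vectors span a parallelepiped of volume at least 1. Hence $|x|\le C\varphi^{N_i}\theta^{n_i}$. On $K(z_i)$ the cochain $(x-x_0)\wedge w$ is exact, and so
$$|\langle x_0\wedge w+\eta,z_i\rangle|=|\langle x\wedge w+\eta,z_i\rangle|\le Cn_i(1+|x|)\le C\varphi^{N_i}\theta^{n_i/2}.$$

Next we check that $n_i\ge g/3$. The class of $z_i$ in $H_3(W,\R)$ is non-zero. By Poincar\'e duality, $H^1(W,\R)$ injects into $H^1(K(z_i),\R)$, which thus has dimension at least $2g$. On the other hand, a 1-cocycle which vanishes on the edges of one face of a parallelogram vanishes on all its edges. The tetrahedra of $z_i$ are connected through faces. So a 1-cocycle is determined by its values on the edges of the other $n_i$ tetrahedra, and $2g\le6n_i$.

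Summing over $i$ gives $|\Hopf(f)|\le C\theta^{g/6}\sum\varphi^{N_i}\le C\theta^{g/6}\varphi^N$.
\end{proof}

\section{The proof of the Determinant Lemma}

We will choose the basis a few vectors at a time, following its Gram determinant as we go. This is the square of the volume, so we can afford a factor $\varphi^2=2.6180\ldots$ for each tetrahedron. Note that $\varphi^4=6.8541\ldots$.

\subsection*{Step 1. (The shapes of the simplices.)}
Write $[a]$ for the edge $[1,a]$, so that $[a^{-1}]=-[a]$. An oriented triangle $\tau$ is a cyclic triple $(a,b,c)$ of non-trivial elements with $abc=1$. We call $\partial\tau=[a]+[b]+[c]$ its \emph{vector}. If the three edges are distinct, we call $\tau$ \emph{ordinary}. Otherwise, as $G$ is torsion-free, $\tau$ is a \emph{M\"obius} triangle $[1,a,a^2]$, with vector $2[a]-[a^2]$.

Two different oriented triangles with the same vector have the form $(a,b,c)$ and $(b,a,c)$, and then both are ordinary and abelian. Hence $\hat\tau$ depends only on $\partial\tau$. In Steps 3--6 we identify triangles whose vectors agree up to sign.

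Every tetrahedron has one of six types, up to orientation. The table shows the values of a general 1-cocycle $\xi$ on its distinct edges.

\medskip
\begin{center}
\begin{tabular}{llll}
type & vertices & values of $\xi$ & $|\xi|^2$\\ \hline
I & (six distinct edges) & $x_i-x_j$ & $\sum_{i<j}(x_i-x_j)^2$\\
II & $1,a,g,ga$ & $x,\ y,\ y,\ y-x,\ y+x$ & $3x^2+4y^2$\\
III & $1,a,a^2,g$ & $x,\ 2x,\ y,\ y-x,\ y+x$ & $7x^2+3y^2$\\
IV & $1,a,a^2,a^4$ & $x,\ 2x,\ 3x,\ 4x$ & $30x^2$\\
P & $1,a,b,ab=ba$ & $x,\ y,\ y-x,\ y+x$ & $3x^2+3y^2$\\
P$'$ & $1,a,a^2,a^3$ & $x,\ 2x,\ 3x$ & $14x^2$
\end{tabular}
\end{center}
\medskip

To see this, suppose first that there is a M\"obius face, so that the vertices are $1,a,a^2,g$. If an edge at $g$ equals $\pm[a]$ or $\pm[a^2]$, then $g$ is $a^{-2},a^{-1},a^3$ or $a^4$, and the type is IV or P$'$. If two edges at $g$ coincide, then $(a^{-i}g)^2=a^{j-i}$ for some $0\le i<j\le2$. Unique square roots exclude $j-i=2$, and $j-i=1$ gives type IV. Otherwise the type is III.

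If there is no M\"obius face, only opposite edges can coincide. If one pair does, the vertices are $1,a,g,ga$. No non-trivial element is conjugate to its inverse, since $huh^{-1}=u^{-1}$ gives $(uh)^2=h^2$. It follows that a second pair coincides only if $ag=ga$. This gives types II and P.

The parallelograms are the types P and P$'$. Their faces have just two vectors, up to sign. In types I, II, III, IV, any three face vectors are independent, with Gram determinant $16,12,21,30$ respectively. In these four types the table also shows that a non-zero cocycle is non-zero on at least three edges, and that $\xi(e)^2\le\frac7{12}|\xi|^2$ for each edge $e$.

For an ordinary face $\tau$, let $|\xi|_\tau^2$ be the sum of the squares of $\xi$ on its three edges. The \emph{large face} is the one with values $2x,y-x,y+x$ in type III, and the one with values $x,3x,4x$ in type IV. The two largest eigenvalues of $|\xi|_\tau^2$ relative to $|\xi|^2$ are as follows, where a missing eigenvalue is recorded as 0.
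\begin{equation}\label{eig}
\begin{array}{ll}
\text{I: }(\frac34,\frac34), & \text{II: }\frac1{12}(7\pm\sqrt{13}),\qquad \text{P: }(1,\frac13),\\[4pt]
\text{III, large: }(\frac67,\frac23), & \text{III, other faces: }\frac1{21}(10\pm\sqrt{37}),\\[4pt]
\text{IV, large: }(\frac{26}{30},0), & \text{IV, other face: }(\frac{14}{30},0).
\end{array}
\end{equation}

\subsection*{Step 2. (Cutting $z$ into pieces.)}
Call a sub-sum of $z$ \emph{balanced} if the faces of its terms, with their boundary orientations, can be matched in pairs with opposite vectors. The cycle $z$ is balanced, and so is a single parallelogram. The complement of a balanced sub-sum in another is balanced. So we can partition $z$ into minimal non-empty balanced sub-sums, which we call \emph{pieces}.

A piece is either one parallelogram, or else it consists of $m$ tetrahedra of types I--IV. In the second case, the $2m$ matched pairs form a connected graph on the tetrahedra, by minimality. Working inwards along a spanning tree, the relations given by the tetrahedra eliminate $m-1$ of the $2m$ vectors. So the vectors $\hat\tau$ of the piece span a space of dimension at most $m+1$.

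Two tetrahedra of types I--IV are \emph{twins} if their four face vectors are opposite. A piece containing twins consists of these two alone.

\subsection*{Step 3. (Bookkeeping.)}
We build a list of independent vectors. Some have the form $\hat\tau$. An edge is \emph{used} if it occurs in one of these, and \emph{new} otherwise. We also allow \emph{auxiliary} vectors $\nu+u$, where $u$ is a combination of used edges, and $\nu$ is a unit vector in an extra orthogonal direction created for the occasion.

Let $U$ be the span of the list. New edges are orthogonal to $U$. A triangle is \emph{settled} if $\hat\tau\in U$. In that case $\hat\tau$ lies in the span of the triangles on the list, and the edges of $\tau$ are used. A tetrahedron is settled if its faces are. Put
$$\mu=1.45,\qquad \Pi=(\text{Gram determinant of the list})\cdot\mu^{\#\text{used edges}-\#\text{triangles on the list}}.$$
The \emph{cost} of extending the list is the factor by which $\Pi$ changes. The exponent of $\mu$ is always at least $-k$, and deleting the auxiliary vectors does not increase the Gram determinant. So it suffices to settle every triangle with
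\begin{equation}\label{goal}
\Pi\le C\varphi^{2(N-n(z))}\,6.85^{n(z)/2}.
\end{equation}
The lemma then holds with $\theta=6.85^{1/4}/\varphi$.

For $v\in\R^E$, let $S(v)$ be the squared distance from $v$ to $U$. Adding vectors to the list multiplies the Gram determinant by the Gram determinant of their projections to $U^\perp$. For a settled ordinary triangle $\tau$, the \emph{plane of $\tau$} consists of the chains on its three edges which are orthogonal to $\partial\tau$. Let $s_1\ge s_2$ be the eigenvalues of $S$ on this plane. They lie in $[0,1]$, and they never increase as the list grows.

We bound these eigenvalues by the following \emph{comparison}. Take one or two settled tetrahedra, or one settled triangle, and let $\xi$ range over the 1-cocycles on them. The cocycles form the orthogonal complement of the face vectors, and each face vector is within $\delta$ of $U$. So for $v$ supported on their edges,
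$$S(v)\le\max_\xi\frac{\xi(v)^2}{|\xi|^2}+O(\delta)|v|^2.$$
The error is uniform, because there are finitely many configurations of face vectors. Thus, up to $O(\delta)$, $s_1$ and $s_2$ are at most the two largest eigenvalues of $|\xi|^2_\tau$ relative to $|\xi|^2$. For each auxiliary vector $\nu+u$ with $u$ supported on these edges, we may add $\xi(u)^2$ to $|\xi|^2$.

A settled ordinary triangle is \emph{good} if
$$s_1(19+s_2)\le14.85.$$
This holds when $s_1\le\frac34+O(\delta)$. We also need two other conditions:
$$(\mathrm a)\quad s_1\le0.9\ \text{ and }\ s_1+s_2\le1.525,\qquad\qquad(\mathrm b)\quad s_2\le\tfrac13.$$
A good triangle has $s_1\le0.782$, and it has $s_1\le0.754$ if $s_2\ge0.7$. So it obeys (a). By \eqref{eig}, an ordinary face of a settled tetrahedron of type I--IV obeys (a), provided $\delta$ is small. A face of a settled tetrahedron of type P obeys (b), with no error, since $w$ vanishes there.

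\subsection*{Step 4. (Settling one tetrahedron.)}

\begin{prop}\label{tet}
Let $t$ have type I--IV, and let $\tau$ be a settled face which is M\"obius or obeys (a) or (b). Then we can settle $t$ by adding $d\le2$ of its faces, at cost at most $6.85^{d/2}$.

Suppose in addition that $t$ is abelian of type III or IV, and that $\tau$ is good or obeys (b). Then we can settle $t$ and make its large face good, at total cost at most $6.85$.
\end{prop}

\begin{proof}
We omit errors $O(\delta)$, since all the final inequalities are strict. For the second statement we use the auxiliary vector $\nu+[a]$ in type III and $\nu+[a^2]$ in type IV, unless the large face is already good. Once $t$ is settled, this vector costs at most $8/7$. It lowers the eigenvalues of the large face to at most $(\frac34,\frac23)$ or $(\frac{26}{34},0)$, so that face becomes good.

Let $j$ be the number of new edges of $t$. Let $d$ be the dimension, modulo $U$, of the span of the vectors $\hat\sigma$ of its faces $\sigma$. Settling $t$ changes the power of $\mu$ by $j-d$. If $d=0$, then $t$ is already settled.

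Suppose $d=1$. Let $L\subset\R^E$ be the span of the face vectors. The coefficients of all new edges vanish on one plane in $L$. Two new edges would thus support a non-zero cocycle, so $j\le1$. If $e$ is new, add a face in which $e$ has coefficient $\pm1$. Its squared distance to $L\cap e^\perp$ is $|\mathrm{proj}_Le|^{-2}\le12/5$. If $j=0$, add an unsettled ordinary face, at cost at most $3/\mu$. If there is none, then $t$ has type IV, its two ordinary faces have Gram determinant 9, and a M\"obius face costs at most $30/(9\mu)$. In each case the cost is at most $2.4$, which proves both statements.

Suppose $d=2$, and add two faces other than $\tau$. The cost is at most $\mu^{j-2}|\partial\tau|^{-2}$ times the Gram determinant in Step 1. If $\tau$ is M\"obius, this is at most $21\mu/5$ or $6$. In type II it is at most 4. If $\tau$ is ordinary and some edge of $t$ outside $\tau$ is used, it is at most $16/3$, $7/\mu$, $10/\mu^2$ in types I, III, IV. These last three numbers leave room for the factor $8/7$.

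It remains to treat types I, III, IV when $\tau$ is ordinary and all the other edges are new. Suppose that $e_i$ are orthonormal vectors in new or auxiliary directions, and that $u_i$ lie in the plane of $\tau$. The projections of the $e_i+u_i$ to $U^\perp$ have Gram determinant
$$\det(1+S\beta)\le(1+s_1\beta_1)(1+s_2\beta_2),$$
where $\beta=\sum u_i\otimes u_i$ has eigenvalues $\beta_1\ge\beta_2$. These are the eigenvalues of $\sum\xi(u_i)^2$ relative to $|\xi|^2_\tau$.

In type I, bringing the two faces to this form modulo $\partial\tau$ contributes a factor 3, and $\beta_1=\beta_2=\frac13$.

In type III with $\tau$ not large, we include the auxiliary vector. We must compare $5x^2+(y\mp x)^2$ with $x^2+y^2+(y\pm x)^2$, and the eigenvalues are $5,\frac13$.

In type III with $\tau$ large, the M\"obius vector $2([a]-\frac12[a^2])$ contributes a factor 4. We compare $x^2+y^2$ with $6x^2+2y^2$. With the auxiliary vector, $x^2+y^2$ becomes $2x^2+y^2$.

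In type IV, a unimodular change of basis replaces the two faces by $\rho=2[a]-[a^2]$ and $[a^4]-2[a^2]$ if $\tau$ is not large. If $\tau$ is large, it replaces them by $\rho=3[a]-[a^3]$ and $[a^2]-2[a]$. The projection of $\rho$ to the plane of $\tau$ has squared length $14/3$ or $26/3$. Including the auxiliary vector, the Gram determinant is $S(\rho)+\frac13s_1s_2\sum(\rho\wedge u_i)^2$, where $\wedge$ is the determinant in a basis made of two edges of $\tau$. The sum is $16+4$ or $4+4$.

We get the following bounds. In evaluating them under (a), note that $s_1s_2\le0.582$.

\medskip
\begin{center}
\begin{tabular}{llcc}
case & cost at most & (a) & (b)\\ \hline
I & $\mu(3+s_1)(3+s_2)/3$ & 6.843 & 6.45\\
III, not large, with auxiliary & $(1+5s_1)(1+s_2/3)$ & 6.68 & 6.67\\
III, large & $(2+s_1)(2+s_2/3)$ & 6.42 & 6.34\\
III, large, with auxiliary & $(2+s_1)(2+2s_2/3)$ & & 6.67\\
IV, not large, with auxiliary & $(14s_1+20s_1s_2)/(3\mu)$ & 5.58 & 4.76\\
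IV, large, with auxiliary & $(26s_1+8s_1s_2)/(3\mu)$ & 6.46 & 6.60
\end{tabular}
\end{center}
\medskip

Leaving out the auxiliary vector can only lower the cost. The blank entry is not needed: if $\tau$ is large and we use the auxiliary vector, then $\tau$ is not good, so it obeys (b).
\end{proof}

\subsection*{Step 5. (Settling a piece.)}

\begin{prop}\label{piece}
Suppose that a piece consists of $m$ tetrahedra of types I--IV, and that it has a settled face which is good or obeys (b). Then we can settle the piece and make all its ordinary abelian faces good, at cost at most $6.85^{m/2}$.
\end{prop}

\begin{proof}
Start at the given face, and order the tetrahedra so that each later one shares a face with an earlier one. Apply the first part of Proposition \ref{tet} to each. By Step 2 we add at most $m$ triangles, which gives the bound on the cost. If the piece is a pair of abelian twins of type III or IV, use the second part of Proposition \ref{tet} instead.

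Type II has no abelian faces. By \eqref{eig}, only large faces can now fail to be good. If the large face of a tetrahedron $t$ of type III is abelian, then so is $t$. Indeed, an element commuting with $a^2$ commutes with $a$, by unique square roots. So let $t$ be abelian of type III or IV, with no twin in the piece. We show that its large face is good, by comparison with a second tetrahedron.

Suppose $t$ has type III. Its M\"obius face is matched with a face of a tetrahedron $t'$ of type III or IV, with vertices $1,a,a^2,g'$. There are three cases.

First, suppose that $[a]$ and $[a^2]$ are the only common edges. Then the other edges of $t'$ add at least $2x^2$ to $|\xi|^2$. They add $3y'^2+2x^2$ in type III, and $25x^2$ or $\frac52x^2$ in type IV. Hence $s_1\le\frac23+O(\delta)$.

Second, suppose there is a further common edge and $t'$ has type III. Then $g'$ lies in the abelian group generated by $a$ and $g$, which we write additively. Up to sign, the edges at $g$ are $h-a,h,h+a$, where $h=g-a$. The edges at $g'$ are these shifted by $ia$, with $|i|\le2$. If $i=0$, then $t$ and $t'$ have the same face vectors up to sign. One pair is opposite, and the only relation among the four vectors is their sum, so $t$ and $t'$ would be twins. By symmetry we may assume $i>0$. Then $h+a$ and $h+2a$ are distinct edges at $g'$, and $h+2a\ne\pm a,\pm2a$. Also $h+2a\ne-h$ since $h+a\ne0$, and $h+2a\ne-(h-a)$ since $h+a\ne-h$. So $h+2a$ is not an edge of $t$. Therefore $|\xi|^2\ge7x^2+3y^2+(y+2x)^2$, and
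$$\tfrac34|\xi|^2-(6x^2+2y^2)\ge(\tfrac32x+y)^2\ge0.$$
Hence $s_1\le\frac34$.

Third, suppose there is a further common edge and $t'$ has type IV. Then $h=ra$ with $r\in\frac12\Z$, and every cocycle on $t\cup t'$ has $y=rx$. Since $t$ has five distinct edges, $|r|\ge\frac32$. So $s_2=0$ and $s_1\le(6+2r^2)/(7+3r^2)\le\frac{42}{55}$, and the face is good.

Finally suppose $t$ has type IV. Let $t'$ be the tetrahedron matched with it along $[1,a^2,a^4]$. If $[a^2]$ and $[a^4]$ are the only common edges, then $t'$ adds at least $2(2x)^2$ to $|\xi|^2$, as in the first case. Otherwise the fourth vertex of $t'$ is an odd power of $a$, and every cocycle on $t\cup t'$ is proportional to the exponent. The powers $a$ and $a^3$ would make $t'$ a twin. So $t'$ has an edge $[a^i]$ with $i\ge5$, which adds at least $25x^2$. Either way $s_1\le\frac{26}{38}+O(\delta)$.
\end{proof}

\subsection*{Step 6. (Chains of parallelograms.)}
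This is where the golden ratio enters. Let $\tau_0$ be a good abelian triangle. A \emph{chain} of length $m\ge0$ is a sequence $t_1,\dots,t_m$ of type P, where $t_i$ has faces $\tau_{i-1}$ and $\tau_i$, such that $\tau_i$ has a new edge once $\tau_1,\dots,\tau_{i-1}$ have been added to the list.

\begin{prop}\label{chain}
Adding $\tau_1,\dots,\tau_m$ costs at most $\varphi^{2m}$ and makes $\tau_1,\dots,\tau_{m-1}$ good.

Suppose that $t_{m+1}$ is a further parallelogram with face $\tau_m$, which at this point has no new edge. If $m\ge1$, suppose that its other face is not $\tau_{m-1}$. Then we can also settle $t_{m+1}$ and make its ordinary faces good, at total cost at most $\varphi^{2m+2}$.
\end{prop}

\begin{proof}
All these triangles are abelian, so there are no error terms. Let $V$ be the plane of $\tau_0$. After $\tau_i$ is added, its edges are congruent modulo $U$ to vectors $\pm p_i,\pm q_i,\pm(p_i-q_i)$ of $V$. We name them so that $p_i$ and $q_i$ are the sides of the next parallelogram. Its other diagonal corresponds to $u_{i+1}=p_i+q_i$. Since we never turn back, we can take $p_{i+1}=u_{i+1}$ and $q_{i+1}\in\{p_i,q_i\}$. The Euclidean norm on $V$ is $|xp_0+yq_0|^2=\frac23(x^2+xy+y^2)$. We normalize the determinant by $p_0\wedge q_0=1$.

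Let $s_1,s_2$ be the initial eigenvalues of $\tau_0$. Then $S$ initially has determinant $\Delta=s_1s_2/3$ on $V$. Adding $e-u$, with $e$ a new edge and $u\in V$, costs $1+S(u)$. It changes $S(v)$ into
$$S(v)-\frac{S(v,u)^2}{1+S(u)}=\frac{S(v)+(\det S)(v\wedge u)^2}{1+S(u)},$$
and it divides $\det S$ by $1+S(u)$. Let $Z_i$ be the cost of the first $i$ steps, and let $S_i$ be $Z_i$ times the form $S$ after those steps. Then
$$Z_{i+1}=Z_i+S_i(u_{i+1}),\qquad S_i(v)\le T_i(v):=s_1|v|^2+\Delta\sum_{l=1}^i(v\wedge u_l)^2.$$
Define $A_0=B_0=2s_1/3$, $H_0=s_1/3$, and
$$A_{i+1}=A_i+B_i+2H_i,\qquad B_{i+1}=A_i+\Delta,\qquad H_{i+1}=A_i+H_i.$$
By induction $A_i\ge B_i\ge\Delta$. By a second induction, for either choice of $q_{i+1}$, we have $T_i(p_i)\le A_i$, $T_i(q_i)\le B_i$ and $T_i(p_i,q_i)\le H_i$. Consequently
$$S_i(p_i+q_i)\le A_{i+1},\qquad S_i(2p_i+q_i),\ S_i(p_i+2q_i)\le4A_i+B_i+4H_i\le A_{i+2}.$$

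The triple $(A_i,B_i-\Delta,H_i+\Delta/2)$ obeys the same recursion with $\Delta=0$. Hence $A_i=Q(F_{i+1},F_i)$, where
$$Q(x,y)=\tfrac23s_1(x^2+xy+y^2)+\Delta(xy-y^2).$$
Since $\tau_0$ is good, $\Delta\le0.26s_1$, and so $Q$ is convex. Goodness also gives
$$A_1=2s_1\le1.57,\quad A_2=\tfrac13s_1(14+s_2)\le3.72,\quad A_3=\tfrac23s_1(19+s_2)\le9.9.$$
Each vector $\varphi^{-i}(F_{i+1},F_i)$ is a convex combination of the two before it. Therefore $A_i\le9.9\varphi^{2i-6}$ for $i\ge2$, and $A_{i+1}\le1.57\varphi^{2i}$ for $i\ge0$. As $1.57<\varphi^2-1$, we conclude that $Z_m\le\varphi^{2m}$.

Next we check goodness. Suppose a triangle lies in two settled tetrahedra of type P with different pairs of sides. Write its edges additively as $a,b,c$, with $a+b+c=0$, so that the two other diagonals are $a-b$ and $b-c$. These are distinct edges, because $3b\ne0$ and $a\ne c$. Then
$$|\xi|^2=4|\xi|^2_\tau-(\xi(c)-\xi(a))^2\ge2|\xi|^2_\tau,$$
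and the triangle is good. This applies to $\tau_1,\dots,\tau_{m-1}$. If $m\ge1$, it also applies to $\tau_m$ once a $t_{m+1}$ of type P is settled. If instead $t_{m+1}$ has type P$'$, a cocycle on $t_m\cup t_{m+1}$ has values $x,2x,3x$ on $\tau_m$ and $4x$ or $5x$ on the remaining edge. So again $\tau_m$ becomes good.

It remains to settle $t_{m+1}$. In type P$'$, its M\"obius vector is $\pm(2p_m+q_m)$ or $\pm(p_m+2q_m)$ modulo $U$. If it is not yet settled, we add it, and the total cost is at most
$$A_{m+2}/\mu\le6.83\varphi^{2m-2}<\varphi^{2m+2}.$$

In type P, the other face has vector $\pm(e-u)$. Here $e$ is a used edge, and $u$ is the sum of the two oriented sides, congruent to $p_m+q_m$. We add the auxiliary vector $\nu+u/\sqrt2$, and we add the face if it is not settled. Comparison with $3x^2+3y^2+\frac12(x+y)^2$ bounds the eigenvalues of this face by $(\frac34,\frac13)$, so it is good. If it was already settled, the total cost is at most $Z_m+\frac12A_{m+1}<\varphi^{2m+2}$. Otherwise the two vectors multiply the Gram determinant by
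$$S(e-u)+\tfrac12\big(S(e)S(u)-S(e,u)^2\big)\le3+\tfrac12S(u).$$
The total cost is then at most $(3Z_m+\frac12A_{m+1})/\mu\le2.611\varphi^{2m}<\varphi^{2m+2}$.
\end{proof}

\subsection*{Step 7. (Assembling the steps.)}
Choose any ordinary triangle of $K(z)$ and put it on the list. Add an auxiliary vector $\nu_e+e$ for each of its edges $e$. This has bounded cost and makes the triangle good.

We now process the pieces in rounds. Each round starts from a good face $\tau_0$ of an unprocessed piece. Having arrived at $\tau_m$, we apply the first of the following rules that fits.
\begin{enumerate}
\item If $\tau_m$ lies in an unprocessed piece which is not a parallelogram, process that piece by Proposition \ref{piece} and end the round. This is allowed, because $\tau_m$ is good if $m=0$ and obeys (b) otherwise.
\item If $\tau_m$ lies in an unprocessed parallelogram, choose one. If it has a new edge, use it to extend the chain to $\tau_{m+1}$, and continue. If not, apply the second part of Proposition \ref{chain} and end the round. In both cases, mark every parallelogram with the same two faces as processed.
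\item If $\tau_m$ lies in no unprocessed piece, end the round.
\end{enumerate}
A round costs at most $\varphi^2$ for each parallelogram it processes, and at most $\sqrt{6.85}$ for each other tetrahedron. After each round, every ordinary abelian triangle lying in both a processed and an unprocessed piece is good.

Let $z'$ be the sum of the processed pieces, and suppose that some piece is left. Since $z$ is indecomposable, some triangle $\tau$ has non-zero coefficient in $\partial z'$. It is a face of both a processed and an unprocessed piece. Since $z'$ is balanced, a different oriented triangle has the same vector as $\tau$. By Step 1, $\tau$ is ordinary and abelian. So it is good, and it starts a new round. Hence all the pieces get processed. This proves \eqref{goal} and the Determinant Lemma. \qed

\section{The proof of Theorem 2}

If $k=0$, the theorem follows from \eqref{vol}, so we assume $k\ge1$. We will attach one coordinate of $\R^k$ to each short geodesic, and show that the volume in the Determinant Lemma is at least roughly $\prod\ell_j^{-1/2}$. Our constants do not depend on $\epsilon_0$, as long as it is small.

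\subsection*{Step 1. (The Margulis tubes.)}
Fix $\epsilon_1$ below the Margulis constant. By the Margulis lemma \cite{BP}, the short geodesics $\gamma_1,\dots,\gamma_k$ have disjoint embedded tubes $T_j$, of radii $R_j$, such that each non-trivial power of $\gamma_j$ moves the points at distance $R_j$ from its axis by at least $\epsilon_1$. Let $2\pi\psi_j$ be the rotation angle of $\gamma_j$. Then
\begin{equation}\label{marg}
e^{R_j}\big(|q|\ell_j+2\pi|p-q\psi_j|\big)\ge\epsilon_1\qquad(p,q\in\Z,\ q\ne0).
\end{equation}
By Dirichlet's theorem we can choose $1\le q\le\ell_j^{-1/2}$ with $|p-q\psi_j|\le\ell_j^{1/2}$. So $v_j:=\ell_je^{2R_j}\ge c$, and in particular $R_j$ is large. The volume of $T_j$ is $\pi\ell_j\sinh^2R_j$, and hence
\begin{equation}\label{tubes}
ck\le\sum v_j\le C\Vol(X).
\end{equation}

Let $r$ be the distance to $\gamma_j$, and let $\zeta$ be the angle form around $\gamma_j$, normalized to have integral 1 on a meridian. Choose a function $\rho(r)$ with $|\rho'|\le2$, equal to 0 for $r\le R_j-1$ and to 1 near $R_j$. The closed form $\omega_j=d(\rho\zeta)$ is a Thom form of $\gamma_j$, supported in $T_j$, and $\|\omega_j\|\le Ce^{-R_j}$. Put $w_j=w_{\omega_j}$ and $\lambda_j=c_0e^{R_j}$.

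The tubes are disjoint, so $\|\sum\pm\lambda_j\omega_j\|\le Cc_0$ for all choices of signs. Hence we can fix $c_0$ so that $\sum\lambda_j|w_j(\tau)|\le\delta$ for every triangle $\tau$. We take $\epsilon_0$ small enough that $\lambda_j\ge1$.

Consider the planar lattice of covolume 1,
$$\Lambda_j=\{(q/\lambda_j,\ \lambda_j(p-q\psi_j)):p,q\in\Z\}.$$
By \eqref{marg}, its non-zero vectors have length at least $c/v_j$. So each of its subgroups has covolume at least $c/v_j$ in its own span, the trivial group having covolume 1. Projecting to one factor at a time, we see that
\begin{equation}\label{sub}
\text{every subgroup of }\Lambda_1\oplus\dots\oplus\Lambda_k\text{ has covolume at least }\prod(c/v_j).
\end{equation}

\subsection*{Step 2. (Integrality.)}
Extend $\beta_j=(\rho-1)\zeta$ by zero to $X\setminus\gamma_j$. If $Y$ is an integral 2-chain whose boundary misses $\gamma_j$, then $\int_Y\omega_j-\int_{\partial Y}\beta_j$ is an intersection number. So integration of $\beta_j$ extends to a homomorphism $\chi_j$ from all piecewise smooth integral 1-cycles to $\R/\Z$, with $\chi_j(\partial Y)\equiv\int_Y\omega_j$. Pushing $\gamma_j$ slightly off itself, we find that $\chi_j(\gamma_j)\equiv-\psi_j$. Also $\chi_i(\gamma_j)\equiv0$ for $i\ne j$.

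The edges of $\Gamma=\pi_1(X)$ are geodesic loops in $X$. Lift $\chi_j$ to a real 1-cochain $\tilde\chi_j$ of $\Gamma$. Then $u_j=I\omega_j-d\tilde\chi_j$ is an integral cocycle, and
$$w_j=u_j+db_j,\qquad\text{where }b_j=\tilde\chi_j-b_{\omega_j}.$$

Represent $f_*[M]$ by a sum of indecomposable cycles in $\Gamma$, of total size at most $N$. One of them, $z$, represents $D[X]$ with $D\ne0$. Let $N'$ be its size, and put $n=n(z)$ and $K=K(z)$. For $x\in\R^E$ and $m\in\R^k$, define the linear functions
$$J_j(x,m)=\Big\langle x\wedge w_j+\eta\Big(\sum_im_i\omega_i,\ \omega_j\Big),\ z\Big\rangle.$$

\begin{prop}\label{int}
Suppose that $y\in\Z^E$ and $m\in\Z^k$ obey $dy=\sum m_iu_i$ on $K$. Put $x=y+\sum m_ib_i$. Then $DJ_j(x,m)+D^2m_j\psi_j$ is an integer for every $j$.
\end{prop}

\begin{proof}
The class of $\sum m_iu_i$ vanishes on $K$, so its cap product with $D[X]$ vanishes. By Poincar\'e duality, $D\sum m_iu_i=dy'$ for an integral cochain $y'$ of $\Gamma$. In particular $D\sum m_i\omega_i$ has a primitive $\alpha$ on $X$. After adding a closed form to $\alpha$, we may assume that $I\alpha=y'+D\sum m_i\tilde\chi_i$.

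Modulo $\Z$, integration of $\alpha$ now agrees with $D\sum m_i\chi_i$ on edges and on boundaries, and therefore on all cycles. In $T_j$, the form $\alpha-Dm_j\rho\zeta$ is closed and equals $\alpha$ near $\gamma_j$. Since $\zeta\wedge\omega_j=0$, we get
$$\int_X\alpha\wedge\omega_j=\int_{\gamma_j}\alpha\equiv-Dm_j\psi_j\pmod\Z.$$
Put $x'=y'+D\sum m_ib_i=I\alpha-b_{d\alpha}$. By part (3) of the Straightening Lemma, $J_j(x',Dm)=D\int_X\alpha\wedge\omega_j$. Finally, $Dx-x'=Dy-y'$ is an integral cocycle on $K$, and $w_j$ represents an integral class. So
$$DJ_j(x,m)-J_j(x',Dm)=\langle(Dy-y')\wedge w_j,z\rangle$$
is an integer.
\end{proof}

\subsection*{Step 3. (Comparing volumes.)}
Apply the Determinant Lemma to $z$ and $w=(\lambda_1w_1,\dots,\lambda_kw_k)$. Let $V$ be the span of the vectors $\hat\tau$. These vectors lie in the lattice
$$\mathcal L=\big\{\big(v,(\lambda_j(p_j+b_j(v)))_j\big):v\in\Z^E,\ p\in\Z^k\big\},$$
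which has covolume $\prod\lambda_j$. Its dual lattice is
$$\mathcal L^*=\Big\{\Big(y+\sum m_ib_i,\ (-m_j/\lambda_j)_j\Big):y\in\Z^E,\ m\in\Z^k\Big\}.$$
The subgroup $\Lambda=\mathcal L^*\cap V^\perp$ is defined by the equation $dy=\sum m_iu_i$ on $K$. The standard identity $\covol(\mathcal L\cap V)=\covol(\mathcal L)\covol(\mathcal L^*\cap V^\perp)$ gives
\begin{equation}\label{upper}
\covol(\Lambda)\prod\lambda_j\le C2^k\varphi^{N'}\theta^n.
\end{equation}

To bound $\covol(\Lambda)$ from below, define a linear map $A:\R^E\oplus\R^k\to(\R^2)^k$ by
$$A\big(x,(-m_j/\lambda_j)_j\big)=\big(D^2m_j/\lambda_j,\ D\lambda_jJ_j(x,m)\big)_j.$$
By Proposition \ref{int}, $A$ maps $\Lambda$ into $\bigoplus\Lambda_j$. The kernel of $A$ in $\Lambda$ consists of integer vectors, so it has covolume at least 1. In every dimension, $A$ expands volume by a factor at most $\det(1+AA^T)^{1/2}\le\prod(1+|A_i|)$, where the $A_i$ are its $2k$ rows. So \eqref{sub} gives
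$$\covol(\Lambda)\ge\prod_j(c/v_j)\Big/\prod_i(1+|A_i|).$$

Half of the rows have length $D^2$. For the others, apply part (1) of the Straightening Lemma with $\omega'=\sum\pm\lambda_j\omega_j$. Only $n$ tetrahedra contribute, so
$$\sum_j\lambda_j|J_j(x,m)|\le Cn\Big(\max_e|x(e)|+\max_i|m_i/\lambda_i|\Big).$$
Average this over all input vectors with entries $\pm1$. By Khintchine's inequality, the lengths of the remaining $k$ rows add up to at most $C|D|n$.

Put $P=n/k$. By \eqref{vol} and \eqref{tubes}, we have $1\le|D|\le CP$ and $\sum v_j\le CkP$. The inequality of arithmetic and geometric means now gives
$$\covol(\Lambda)^{-1}\le(CP)^k(1+D^2)^k(1+C|D|P)^k\le(CP)^{5k}.$$
The function $P^5\theta^{P/2}$ is bounded, so \eqref{upper} becomes
$$\prod\lambda_j\le C^k\varphi^{N'}\theta^{n/2}.$$
Recall that $\lambda_j^2\ge c/\ell_j$. If $\epsilon_0$ is small enough, it follows that
$$\prod(\epsilon_0/\ell_j)\le\varphi^{2N'}\theta^n.$$

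Finally, let $\bar n$ be the number of non-parallelograms in all the cycles representing $f_*[M]$. Then $\bar n-n\le N-N'$, so the right-hand side is at most $\varphi^{2N}\theta^{\bar n}$. By \eqref{vol}, $\bar n\ge c|\deg f|\Vol(X)$. Taking logarithms proves Theorem 2. \qed

\section{Appendix 1: Examples with large Hopf invariant}

Guth's examples iterate an Anosov map of the torus. We use an economical form of the same idea, the layered solid tori of \cite{JR}. For each $m\ge1$, the solid torus has a triangulation $L_m$ with $m$ tetrahedra whose boundary has two triangles and three edges, and whose meridian has intersection numbers $F_{m+1},F_{m+2},F_{m+3}$ with these edges. One starts from the one-tetrahedron solid torus, with numbers $1,2,3$. Each further tetrahedron is laid over the edge with the smallest number.

\begin{example}
For $g\ge2$ and $m\ge1$, there is a closed oriented 3-manifold with at most $2m+Cg$ simplices which maps to the genus $g$ surface with Hopf invariant $\pm F_{m+2}F_{m+3}$.
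\end{example}

\begin{proof}
Let $\Sigma'$ be a genus $g$ surface with two boundary circles $\sigma_1,\sigma_2$, and let $h$ be the fiber of $\Sigma'\times S^1$. We can triangulate this product with at most $Cg$ simplices so that the $i$-th boundary torus has two triangles, with edges $\sigma_i$, $h$, and whichever diagonal we like. Glue in $L_m$ and $L_{m+1}$ so that their meridians are
$$F_{m+2}\sigma_1+F_{m+1}h\qquad\text{and}\qquad F_{m+3}\sigma_2-F_{m+2}h.$$
Define $f$ by projecting to $\Sigma'$ and then mapping with degree 1 to the closed surface, sending $\partial\Sigma'$ and both solid tori to one point.

A generic fiber of $f$ is a copy of $h$. Using real chains in the solid tori and in vertical annuli, on which $f$ has degree zero, the cycle $\partial\Sigma'=\sigma_1+\sigma_2$ is homologous to
$$\Big(\frac{F_{m+2}}{F_{m+3}}-\frac{F_{m+1}}{F_{m+2}}\Big)h=\pm\frac h{F_{m+2}F_{m+3}}.$$
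So $h$ bounds a real 2-chain on which $f$ has degree $\pm F_{m+2}F_{m+3}$.
\end{proof}

Since $F_{m+2}F_{m+3}\ge\varphi^{2m+1}$, this proves the converse part of Theorem 1.

\section{Appendix 2: Examples with short geodesics}

\begin{example}
Let $X_0$ be a finite volume oriented hyperbolic 3-manifold with $k$ cusps. There is a constant $C_0$, depending on $X_0$, such that for all $m_1,\dots,m_k\ge C_0$ some closed hyperbolic Dehn filling $X$ of $X_0$ has a triangulation with at most $\sum m_j+C_0$ simplices and core geodesics of lengths $\ell_j\le C_0\varphi^{-2m_j}$.
\end{example}

\begin{proof}
Fix a triangulation of the compact core of $X_0$ with two triangles on each boundary torus, and glue $L_{m_j}$ to the $j$-th torus. The filling slope then has length comparable to $\varphi^{m_j}$ on the cusp. When all the slopes are long, the filling is hyperbolic by Thurston's Dehn surgery theorem. By \cite{NZ}, the length of each core is comparable to the inverse square of the length of its slope.
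\end{proof}

For the identity map of such an $X$, both sides of the inequality in Theorem 2 equal $\sum m_j+O(1)$. So the coefficient $\frac12$ cannot be increased, even if an additive constant is allowed. We also see that the least number of simplices in any 3-manifold mapping to $X$ with non-zero degree is $\sum m_j+O(1)$.

\end{document}
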